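\documentclass[a4paper, 11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lcm}{lcm}
\let\le\leqslant
\let\ge\geqslant

\title{A counting proof for the chromatic number of spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Davies used a spectral bound and exponential sum estimates to show that every dense subset of $\Z^3$ has two points with $(x-x')^2+(y-y')^2-(z-z')^2=d^2$, for an explicit $d$ depending on the density. We give a short counting proof with no Fourier analysis. It shows that density greater than $3/n$ suffices whenever $d$ is a positive multiple of $2\lcm(1,\ldots,n-1)$. This contains Davies's theorem with its exact constants. For $s$-colourings it makes $d$ singly exponential in $s$, which is best possible up to the constant in the exponent.

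We also give a short proof of the corresponding qualitative theorem in $\Z^2$, without the theorems of Graham or van der Waerden. In particular, the Minkowski plane has infinite chromatic number.
\end{abstract}

\section{Introduction}\label{intro}

How many colours does the Euclidean plane need if points at distance one must be coloured differently? This is the Hadwiger-Nelson problem, whose history is told in~\cite{soifer}. Seven colours are enough. Four were ruled out by de Grey~\cite{degrey} and by Exoo and Ismailescu~\cite{exoo}, and a recent preprint~\cite{openai} rules out five.

Kosheleva and Kreinovich~\cite{KK} asked whether finitely many colours still suffice when squared distance is measured by an indefinite quadratic form. Davies~\cite{spacetime} showed that they do not, even for the form $x^2-y^2$. He deduced this from a theorem of Graham~\cite{graham}, whose proof iterates van der Waerden's theorem. Most of his paper is devoted to an explicit density theorem for the form
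\[
Q(x,y,z)=x^2+y^2-z^2.
\]
To state it, write
\[
\delta(I)=\limsup_{R\to\infty}\frac{|I\cap[-R,R]^m|}{(2R+1)^m}
\]
for the \emph{upper density} of $I\subseteq\Z^m$, and let $D_r$ be the set of integer solutions of $x^2+y^2=r^2$.

\begin{theorem}[Davies {\cite[Theorem~5]{spacetime}}]\label{davies}
For each positive integer $r$, every $I\subseteq\Z^3$ with $\delta(I)>\frac{1}{1+|D_r|/2}$ has two points $p,q$ with $Q(p-q)=(r(8r^2)!)^2$. In particular, if $\Z^3$ is coloured with $|D_r|/2$ colours, then some such pair is monochromatic.
\end{theorem}

Without explicit constants, this also follows from a theorem of Bulinski and Fish~\cite{BuF}, which builds on work of Bj\"orklund and Fish~\cite{BjF} and uses ergodic theory, a density increment and Hua's bound. Davies's proof applies a version of the Lov\'asz theta bound from~\cite{odd} to a weighted family of lines on the hyperboloid $Q=(r(8r^2)!)^2$. The work lies in bounding the resulting exponential sums from below, uniformly in the frequency.

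We prove the following stronger statement by counting.

\begin{theorem}\label{main}
Let $n$ and $L$ be positive integers such that every positive integer less than $n$ divides $L$. Then every $I\subseteq\Z^3$ with $\delta(I)>3/n$ has two points $p,q$ with $Q(p-q)=(2L)^2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{davies} from Theorem~\ref{main}]
The set $D_r$ has at most two points for each $x$ with $|x|<r$, and one for each of $x=\pm r$. So $|D_r|\le4r$, and $n=6r+3$ satisfies $\frac{3}{n}\le\frac{1}{1+|D_r|/2}$. The integer $L=r(8r^2)!/2=r\cdot3\cdot4\cdots(8r^2)$ is divisible by all positive integers up to $8r^2$, and $8r^2\ge6r+2=n-1$. Thus Theorem~\ref{main} applies. The colouring statement follows because among $s$ colour classes, one has upper density at least $1/s$.
\end{proof}

These values of $n$ and $L$ work for up to $2r$ colours. Taking $r=5^{(s-2)/4}$ for $s\equiv2\pmod4$, so that $2r\ge s$, we also recover \cite[Theorem~4]{spacetime}, where the distance is doubly exponential in the number $s$ of colours.

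In fact, Theorem~\ref{main} gives the right rate of growth. Let $d(s)$ be the least positive integer $d$ such that every $s$-colouring of $\Z^3$ has a monochromatic pair $p,q$ with $Q(p-q)=d^2$. Then
\[
\prod_{\ell\le s/3,\ \ell\text{ prime}}\ell\ \le\ d(s)\ \le\ 2\lcm(1,\ldots,3s),
\]
so $d(s)=e^{\Theta(s)}$ by Chebyshev's estimates. The upper bound is the case $n=3s+1$. For the lower bound, suppose that a prime $\ell$ does not divide $d$. Choose a $3$-colouring $g$ of $\Z/\ell\Z$ with $g(x)\ne g(x+d)$ for all $x$, and give $(x,y,z)$ the colour $(g(x),\,y-z\bmod\ell)$. The difference $(x,y,z)$ of a monochromatic pair then has $Q(x,y,z)\equiv x^2\not\equiv d^2\pmod\ell$. This uses at most $3\ell$ colours, so every prime $\ell\le s/3$ divides $d(s)$.

To prove Theorem~\ref{main}, we sweep $I$ out along $n$ light-like directions and count how the resulting sets overlap. The idea of using the lines on the hyperboloid, at a highly divisible distance, is taken from~\cite{spacetime}. What replaces the Fourier analysis is the observation that, when two of these sets are shifted by $a$ and $b$ steps, the density of their overlap depends only on $a+b$. Expanding a square then shows that the total overlap is approximately midpoint convex (compare Hyers and Ulam~\cite{HU}). Being bounded, it must be nearly constant.

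For the plane, we give a separate short proof of the following theorem, which was conjectured by Davies \cite[Conjecture~6]{spacetime}.

\begin{theorem}[Goswami and Liu~\cite{GL}]\label{plane}
For each $\epsilon>0$ there is a positive integer $L$ such that every $I\subseteq\Z^2$ with $\delta(I)>\epsilon$ has two points $(x,y),(x',y')$ with $(x-x')^2-(y-y')^2=(2L)^2$.
\end{theorem}

With $\epsilon<1/s$, this gives a monochromatic such pair in every $s$-colouring of $\Z^2$. Applying this to the lattice $\frac{1}{2L}\Z^2$, we find in every $s$-colouring of $\Q^2$ a monochromatic pair with $(x-x')^2-(y-y')^2=1$. These are \cite[Theorems~2 and~3]{spacetime}, and they answer the question of Kosheleva and Kreinovich.

Like Goswami and Liu, we average over the maps $(x,y)\mapsto(tx,y/t)$. They then use a spectral ratio bound and a classification of the invariant measures on the dual group of $\Q^2$. They attribute this classification to Bj\"orklund and Fish, and prove it using a disjointness theorem of Einsiedler and Lindenstrauss. The statement of our Lemma~\ref{constant} is not new, since it follows from the classification. We prove it directly, by two applications of the Cauchy-Schwarz inequality. This argument gives no explicit value of $L$.

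Section~\ref{prelims} fixes a way of taking averages, and Section~\ref{proof} contains the proof of Theorem~\ref{main}. Section~\ref{sec:plane}, which is independent of Section~\ref{proof}, contains the proof of Theorem~\ref{plane}.

\section{Preliminaries}\label{prelims}

An \emph{invariant mean} on an abelian group is a linear functional $\mu$ on its bounded real functions that is unchanged by translations and satisfies $\inf f\le\mu(f)\le\sup f$. For a set $A$ with indicator function $\one_A$, we write $\mu(A)=\mu(\one_A)$. Note that $\mu(f^2)\ge\mu(f)^2$, since $(f-\mu(f))^2\ge0$.

For each $I\subseteq\Z^m$, there is an invariant mean on $\Z^m$ with $\mu(I)=\delta(I)$. Indeed, take growing cubes $[-R,R]^m$ in which the density of $I$ tends to $\delta(I)$, and let $\mu(f)$ be the limit, along a fixed non-principal ultrafilter, of the averages of $f$ over these cubes. This is invariant because a fixed translation changes only a vanishing proportion of each cube.

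Section~\ref{proof} needs nothing more. In Section~\ref{sec:plane} we also use the classical fact that every abelian group has an invariant mean~\cite{vN}.

\section{Proof}\label{proof}

For each integer $i$, let
\[
v_i=(2i,\ i^2-1,\ i^2+1)\qquad\text{and}\qquad w_i=(1,\ i,\ i).
\]
For all integers $a,k,i,j$, we have the two identities
\begin{align}
Q(aw_i+kv_i)&=(a+2ki)^2-4ki(a+ki)=a^2,\label{line}\\
v_i-v_j&=(i-j)(2,\ i+j,\ i+j)=(i-j)(w_i+w_j).\label{chord}
\end{align}

Let $n$ and $L$ be as in Theorem~\ref{main}, let $I\subseteq\Z^3$, and fix an invariant mean $\mu$ with $\mu(I)=\delta(I)$. For $1\le i\le n$ and $a\in\Z$, define
\[
J_i(a)=I+aLw_i+\Z v_i.
\]

\begin{lemma}\label{slide}
If $i\ne j$, then $J_i(a)\cap J_j(b)$ is a translate of $J_i(a+b)\cap J_j(0)$.
\end{lemma}

\begin{proof}
The number $k=L/(i-j)$ is an integer, and \eqref{chord} gives $Lw_i-kv_i=-Lw_j-kv_j$. Translation by $b$ times this vector takes $J_i(a)$ to $J_i(a+b)$, and takes $J_j(b)$ to $J_j(0)$.
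\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that no $p,q\in I$ satisfy $Q(p-q)=(2L)^2$. We show that $\delta(I)\le3/n$.

By Lemma~\ref{slide}, there is a function $\gamma:\Z\to[0,n^2]$ such that for all integers $a,b$,
\[
\sum_{i\ne j}\mu\bigl(J_i(a)\cap J_j(b)\bigr)=\gamma(a+b),
\]
where the sum is over ordered pairs. Let $F_{a,b}=\sum_{i=1}^n(\one_{J_i(a)}-\one_{J_i(b)})$. When we expand $F_{a,b}^2$, each of the $n$ diagonal terms is at most $1$, so
\begin{equation}\label{square}
0\le\mu(F_{a,b}^2)\le n+\gamma(2a)+\gamma(2b)-2\gamma(a+b).
\end{equation}

Let $\Gamma=\sup_{k\in\Z}\gamma(2k)$. With $(a,b)=(1,2k-1)$, inequality \eqref{square} gives $2\gamma(2k)\le n+\gamma(2)+\Gamma$. Taking the supremum over $k$, we get
\[
\Gamma-\gamma(2)\le n.
\]

Every point of $I$ lies in all of the sets $J_i(0)$. It lies in none of the sets $J_i(2)$, by \eqref{line} and our assumption on $I$. So $F_{0,2}=n$ on $I$, and \eqref{square} gives
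\[
n^2\delta(I)\le\mu(F_{0,2}^2)\le n+\gamma(0)+\gamma(4)-2\gamma(2)\le n+2(\Gamma-\gamma(2))\le3n.\qedhere
\]
\end{proof}

This also completes the proof of Theorem~\ref{davies}.

\section{The plane}\label{sec:plane}

A function $\rho:\Q^2\to\R$ is \emph{positive definite} if, for every finite list of points $p_i\in\Q^2$, the matrix $(\rho(p_i-p_j))_{i,j}$ is symmetric and positive semidefinite.

\begin{lemma}\label{constant}
Let $\rho:\Q^2\to[0,1]$ be positive definite, with $\rho(tx,y/t)=\rho(x,y)$ for all $x,y,t\in\Q$ with $t\ne0$. Then $\rho$ is constant on $\{(x,y):xy\ne0\}$.
\end{lemma}

\begin{proof}
Let $\phi(c)=\rho(c,1)$. Then $\rho(x,y)=\phi(xy)$ for $y\ne0$, and $\rho(x,0)=\rho(1,0)$ for $x\ne0$.

Given $p_1,\ldots,p_{2n}\in\Q^2$, put $p_0=0$ and choose Euclidean vectors $u_0,\ldots,u_{2n}$ with $u_i\cdot u_j=\rho(p_i-p_j)$. Since $\|u_0\|\le1$, the Cauchy-Schwarz inequality for $u_0$ and $\sum_{i=1}^{2n}(-1)^iu_i$ gives
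\begin{equation}\label{CS}
\Bigl(\sum_{i=1}^{2n}(-1)^i\rho(p_i)\Bigr)^2\le\sum_{i,j=1}^{2n}(-1)^{i+j}\rho(p_i-p_j).
\end{equation}
If the numbers $\rho(p_i-p_j)$ with $i\ne j$ on the right all have the same value $\kappa$, then the right side equals $2n(\rho(0)-\kappa)\le2n$.

We first show that $\phi(c)$ converges as $|c|\to\infty$. If not, there are $\alpha<\beta$ such that each of $\phi(c)\le\alpha$ and $\phi(c)\ge\beta$ has infinitely many solutions. Choose distinct $c_1,\ldots,c_{2n}$ alternately of these two kinds, and let $p_i=(c_i,1)$. Then $\rho(p_i-p_j)=\rho(1,0)$ for $i\ne j$, so \eqref{CS} gives $n^2(\beta-\alpha)^2\le2n$. This fails for large $n$.

Now let $a,b$ be non-zero rationals, and let $c_1,\ldots,c_{2n}$ alternate between $a$ and $b$. For a large integer $m$, take $p_i=(m^i,c_im^{-i})$, so that $\rho(p_i)=\phi(c_i)$. For $i\ne j$, the two coordinates of $p_i-p_j$ have product
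\[
c_i+c_j-c_jm^{i-j}-c_im^{j-i},
\]
whose absolute value tends to infinity with $m$. So these values $\rho(p_i-p_j)$ all tend to the same limit, and \eqref{CS} gives $n^2(\phi(a)-\phi(b))^2\le2n$. As $n$ is arbitrary, $\phi(a)=\phi(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
Suppose that the theorem fails for some $\epsilon>0$. For each positive integer $k$, let $I_k$ be a counterexample for $L=k!$, and let $\mu_k$ be an invariant mean on $\Z^2$ with $\mu_k(I_k)>\epsilon$. For $p=(x,y)\in\Q^2$ and all $k$ large enough that $k!\,p\in\Z^2$, define
\[
I_k(p)=I_k+k!\,(x+y,\ x-y)\qquad\text{and}\qquad\rho_k(p)=\mu_k\bigl(I_k\cap I_k(p)\bigr).
\]
As $(x+y)^2-(x-y)^2=4xy$, we have $\rho_k(x,y)=0$ when $xy=1$. By invariance, $\rho_k(p-q)=\mu_k(I_k(p)\cap I_k(q))$. So $\rho_k$ is even, and for any finitely many points $p_i$, reals $\lambda_i$, and large $k$,
\begin{equation}\label{pd}
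\sum_{i,j}\lambda_i\lambda_j\rho_k(p_i-p_j)\ge\epsilon^2\Bigl(\sum_i\lambda_i\Bigr)^2,
\end{equation}
by the inequality $\mu_k(f^2)\ge\mu_k(f)^2$ for $f=\sum_i\lambda_i\one_{I_k(p_i)}$.

Since $\Q^2$ is countable, a subsequence of $(\rho_k)$ converges pointwise to some $\rho_\infty:\Q^2\to[0,1]$. Fix an invariant mean on the multiplicative group $\Q\setminus\{0\}$, and let $\rho(x,y)$ be the mean of $t\mapsto\rho_\infty(tx,y/t)$. Then $\rho$ is invariant under the maps $(x,y)\mapsto(tx,y/t)$. These maps are linear and preserve $xy$, so $\rho$ is still even, satisfies \eqref{pd}, and vanishes when $xy=1$. By Lemma~\ref{constant}, it vanishes whenever $xy\ne0$.

Finally, apply \eqref{pd} to $\rho$ with $p_i=(i,i)$ and $\lambda_i=1$ for $1\le i\le n$. Only the diagonal terms remain, so $n\ge\epsilon^2n^2$. This is a contradiction for large $n$.
\end{proof}

\end{document}
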